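\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\hh}{\tfrac12}
\renewcommand{\d}{\text{\rm d}}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\title{The second moment of $S_n(t)$ via Plancherel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{abstract}
For $n\geq 1$, let $S_n(t)$ be the $n$-th normalized antiderivative of the argument of the Riemann zeta-function on the critical line. In 2020, Chirre and Quesada-Herrera determined the first two terms of $\int_0^T|S_n(t)|^2\,\d t$ under the Riemann Hypothesis. We give a short proof of their theorem by applying Plancherel's theorem directly to $S_n$. The low frequencies are computed by one contour integral and produce the sum over primes. The high frequencies are computed by integration by parts and produce Montgomery's function $F(\alpha)$. With a few more lines, the error term improves to $O\big(T/(\log T)^{2n+1}\big)$ and Goldston's formula for $n=0$ is recovered.
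\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Write $\gamma$ for the ordinates of the non-trivial zeros of the Riemann zeta-function $\zeta(s)$, repeated according to multiplicity, and $N(t)$ for the number of them in $(0,t]$. In its exact form, the Riemann--von Mangoldt formula reads
\begin{equation}\label{RvM}
N(t)=\frac{\theta(t)}{\pi}+1+S(t),\qquad \theta(t)=\im\log\Gamma\Big(\frac14+\frac{it}{2}\Big)-\frac t2\log\pi .
\end{equation}
Here $S(t)=\frac1\pi\arg\zeta(\hh+it)$, with the argument continued horizontally from the value $0$ at $+\infty+it$. We take $S$ to be right-continuous at its jumps; this choice does not affect its integrals.

The antiderivatives of $S_0=S$ are the functions
\[
S_n(t)=\delta_n+\int_0^tS_{n-1}(\tau)\,\d\tau\qquad(n\geq1,\ t>0),
\]
normalized by
\[
\delta_n=\frac{(-1)^{(n-1)/2}}{\pi\,(n-1)!}\int_{1/2}^\infty(\sigma-\hh)^{n-1}\log|\zeta(\sigma)|\,\d\sigma\quad(n\text{ odd}),
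\qquad
\delta_n=\frac{(-1)^{n/2-1}}{2^n\,n!}\quad(n\text{ even}).
\]
With these constants, under the Riemann Hypothesis (RH), one has
\begin{equation}\label{Fujii}
S_n(t)=\frac1\pi\,\im\big\{i^n\eta_n(\hh+it)\big\},\qquad\text{where}\quad
\eta_n(s)=-\frac1{n!}\int_0^\infty y^n\,\frac{\zeta'}{\zeta}(s+y)\,\d y,
\end{equation}
for $n\geq1$ and $t>0$. This identity is due to Fujii \cite[Lemmas 1 and 2]{F}; see also \cite[Lemma 2]{CC}. It is checked inductively, by differentiating in $t$ and comparing the limits as $t\to0^+$.

\subsection{The second moment of $S_n(t)$}
Littlewood \cite{L} showed in 1925 that, on RH, each $S_n$ with $n\geq1$ is bounded in mean square. The asymptotic formula for $n=1$ was found by Titchmarsh \cite{T1} in 1928 and made unconditional by Selberg \cite{S} in 1946. Fujii later obtained the main term for $n\geq2$ on RH (see \cite[Section 1.2]{CQ}).

The next term depends on the pair correlation of the zeros, through Montgomery's function \cite{M}
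\[
F(\alpha)=\frac{2\pi}{T\log T}\sum_{0<\gamma,\gamma'\leq T}T^{i\alpha(\gamma-\gamma')}\,w(\gamma-\gamma'),\qquad w(y)=\frac4{4+y^2}.
\]
Goldston \cite{G1} discovered this in 1987 for $n=0$. For $n\geq 1$, Chirre and Quesada-Herrera \cite[Theorem 1]{CQ} proved the following result, and the purpose of this note is to give it a simpler proof.

\begin{theorem}[Chirre and Quesada-Herrera]\label{thm:main}
Assume RH and fix an integer $n\geq1$. As $T\to\infty$,
\begin{equation}\label{main}
\int_0^T|S_n(t)|^2\,\d t=\frac{C_n}{2\pi^2}\,T+\frac{T}{2\pi^2(\log T)^{2n}}\left[\int_1^\infty\frac{F(\alpha)}{\alpha^{2n+2}}\,\d\alpha-\frac1{2n}\right]+O\bigg(\frac{T\sqrt{\log\log T}}{(\log T)^{2n+1/2}}\bigg),
\end{equation}
where
\[
C_n=\sum_{m=2}^\infty\frac{\Lambda^2(m)}{m(\log m)^{2n+2}}
\]
and $\Lambda$ is the von Mangoldt function.
\end{theorem}

Changing one input to the proof gives a little more.

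\begin{theorem}\label{thm:sharp}
Under the same hypotheses, \eqref{main} holds with the error term $O\big(T/(\log T)^{2n+1}\big)$.
\end{theorem}

\subsection{Outline of the proof}
The proof in \cite{CQ} follows Goldston's method, as does the later work of Lugar, Milinovich and Quesada-Herrera \cite{LMQ} on $\log\zeta(\hh+it)$. An explicit formula first expresses $S_n(t)$, for each $t$, through weighted sums over primes and over zeros. The weights are special functions that depend on the parity of $n$. Three mean values are then evaluated, and the terms that depend on the weights are seen to cancel.

We need no such formula for $S_n(t)$, because the Fourier transform of $S_n$ on $[1,T]$ can be found directly. In Section \ref{sec:rep} we show that, up to small errors, it equals the transform of a truncated Dirichlet series at low frequencies $u$, and $(i/u)^{n+1}\sum_{0<\gamma\leq T}e^{iu\gamma}$ at high frequencies. The two ranges are disjoint, so Plancherel's theorem gives two terms and no mixed moment. They are evaluated in Sections \ref{sec:zeros} and \ref{sec:primes}. There are no auxiliary weights and no parity cases, and the asymptotic behavior of $F(\alpha)$ near $\alpha=0$ plays no role. Section \ref{sec:more} contains Theorem \ref{thm:sharp} and the case $n=0$; it is not needed for Theorem \ref{thm:main}.

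The individual devices have precedents. Describing low frequencies by primes and high frequencies by the statistics of the zeros is the principle behind Berry's heuristic for the number variance \cite{B}. Our contour integral is of the type used by Landau \cite{Lan} and Titchmarsh \cite{T1}. It also occurs in \cite[Section 4]{CQ} at the frequencies $\pm\log m$, whereas we use it at every low frequency. The integral representation of $F$ in \eqref{conv} is standard (see Heath-Brown \cite{HB}). To remove the weight $w$ we use that $1/w$ is a quadratic polynomial, as does Lamzouri \cite[Section 3]{Lam}.

\subsection{Notation and quoted estimates}
We assume RH throughout. The number $T$ is large, $s=\sigma+it$, and implied constants may depend on $n$. We set
\[
L=\log T,\qquad x=\lceil T^{1/10}\rceil+\hh,\qquad U=\log x,
\]
so that $L/10\leq U\leq L$. For a real function $h\in L^2(1,T)$ we put $\widehat h(u)=\int_1^Th(t)e^{iut}\,\d t$. Since $|\widehat h|$ is even, Plancherel's theorem takes the form
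\begin{equation}\label{Planch}
\int_1^Th(t)^2\,\d t=\frac1\pi\int_0^\infty|\widehat h(u)|^2\,\d u.
\end{equation}

We use the following textbook estimates, valid for $t\geq1$:
\begin{gather}
S(t)\ll\log 2t,\qquad N(t+1)-N(t)\ll\log 2t,\qquad \theta'(t)\ll\log 2t,\qquad\theta''(t)\ll1/t,\label{classical}\\
\frac{\zeta'}{\zeta}(s)\ll\frac{\log 2t}{\sigma-1/2}\quad(\hh<\sigma\leq2),\qquad\qquad\frac{\zeta'}{\zeta}(s)\ll2^{-\sigma}\quad(\sigma\geq2).\label{logder}
\end{gather}
They follow from \cite[Theorems 9.2, 9.4 and 9.6(A)]{T2}, Stirling's formula and the Dirichlet series of $\zeta'/\zeta$. We also use Mertens' estimate, in the form
\begin{equation}\label{Mertens}
\sum_{m\leq e^u}\frac{\Lambda^2(m)}{m}=\frac{u^2}2+O(u)\qquad(u\geq1).
\end{equation}
The one deeper input, which is also an input of \cite{CQ}, is Montgomery's theorem \cite{M} as refined by Goldston and Montgomery \cite[Lemma 8]{GM}. We need only the special case
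\begin{equation}\label{Mont}
F(\alpha)=\alpha+O\Big(\sqrt{(\log L)/L}\,\Big)\qquad\text{uniformly for }\tfrac1{10}\leq\alpha\leq1.
\end{equation}

\section{The Fourier representation for the second moment}\label{sec:rep}

\subsection{Representation lemma for $\widehat{S_n}(u)$}
Let $a_m=\Lambda(m)/(\log m)^{n+1}$ for $m\geq 2$, so that $a_m\ll1$, and define
\[
D(s)=\sum_{2\leq m\leq x}\frac{a_m}{m^s},\qquad P(t)=\frac1\pi\,\im\big\{i^nD(\hh+it)\big\},\qquad Z(u)=\sum_{0<\gamma\leq T}e^{iu\gamma}.
\]
Let $\Omega$ be the half-strip $\sigma\geq\hh$, $1\leq t\leq T$. By \eqref{logder}, the integrand in \eqref{Fujii} is $O\big(L(y^{n-1}+y^n)2^{-y}\big)$, uniformly for $s\in\Omega$. Hence $\eta_n$ is continuous on $\Omega$, analytic in its interior, and $O(L)$. This holds for every $n\geq1$, so by \eqref{Fujii} and \eqref{classical},
\begin{equation}\label{trivial}
S_j(t)\ll L\qquad(0\leq j\leq n,\ \ 1\leq t\leq T).
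\end{equation}

\begin{lemma}\label{lem:rep}
Assume RH. Then
\begin{alignat}{2}
\widehat{S_n}(u)&=\widehat P(u)+O(x^2L)&&\text{for }0\leq u\leq U,\label{low}\\
\widehat{S_n}(u)&=(i/u)^{n+1}Z(u)+O(L/u)\qquad&&\text{for }u>U.\label{high}
\end{alignat}
\end{lemma}

\begin{proof}
1. {\it Low frequencies}: Put $E=\eta_n-D$ and let $s\in\Omega$. If $\sigma\leq2$, then
\[
x^\sigma|E(s)|\ll x^2L+\sum_{m\leq x}(x/m)^2\ll x^2L.
\]
If $\sigma\geq2$, termwise integration gives $\eta_n(s)=\sum_{m\geq2}a_mm^{-s}$. Every integer $m>x$ is at least $x+\hh$, so
\[
x^\sigma|E(s)|\ll\sum_{m>x}(x/m)^\sigma\leq\Big(1+\frac1{2x}\Big)^{2-\sigma}\sum_{m>x}(x/m)^2\ll x\Big(1+\frac1{2x}\Big)^{2-\sigma}.
\]
Thus, uniformly for $1\leq t\leq T$, the function $x^\sigma|E(s)|$ tends to $0$ as $\sigma\to\infty$, and its integral over $\sigma\geq\hh$ is $O(x^2L)$.

Now let $-U\leq v\leq U$. On $\Omega$ we have $|e^{v(s-1/2)}|\leq x^\sigma$. Cauchy's theorem, applied to $E(s)e^{v(s-1/2)}$ on the boundary of $\Omega$, therefore gives
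\[
\bigg|\int_1^TE(\hh+it)\,e^{ivt}\,\d t\bigg|\leq\int_{1/2}^\infty x^\sigma\big(|E(\sigma+i)|+|E(\sigma+iT)|\big)\,\d\sigma\ll x^2L.
\]
By \eqref{Fujii}, $S_n(t)-P(t)$ is a fixed linear combination of $E(\hh+it)$ and its conjugate. Taking $v=u$ and $v=-u$ proves \eqref{low}.

\smallskip
\noindent 2. {\it High frequencies}: Integration by parts and \eqref{trivial} give
\[
\widehat{S_j}(u)=\frac iu\int_1^Te^{iut}\,\d S_j(t)+O(L/u)\qquad(0\leq j\leq n).
\]
For $j\geq1$ the integral is $\widehat{S_{j-1}}(u)$. For $j=0$ it is $Z(u)-\frac1\pi\widehat{\theta'}(u)$, by \eqref{RvM} and the absence of ordinates in $(0,1]$. One more integration by parts and \eqref{classical} show that $\widehat{\theta'}(u)\ll L/u$. Since $u\geq 1$, induction on $j$ gives \eqref{high}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $M(u)$ be the main term in Lemma \ref{lem:rep}, that is, $\widehat P(u)$ on $[0,U]$ and $(i/u)^{n+1}Z(u)$ on $(U,\infty)$. In the norm of $L^2(0,\infty)$, the lemma gives $\|\widehat{S_n}-M\|\ll x^2L^{3/2}$, while \eqref{Planch} and \eqref{trivial} give $\|\widehat{S_n}\|\ll T^{1/2}L$. Hence
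\[
\|\widehat{S_n}\|^2-\|M\|^2\ll x^2T^{1/2}L^{5/2}+x^4L^3\ll T^{3/4}.
\]
As $S_n$ is bounded on $(0,1]$, we conclude from \eqref{Planch} that
\begin{equation}\label{split}
\int_0^T|S_n(t)|^2\,\d t=\mathcal P_n+\mathcal Z_n+O(T^{3/4}),
\end{equation}
where
\[
\mathcal P_n=\frac1\pi\int_0^U|\widehat P(u)|^2\,\d u,\qquad\qquad\mathcal Z_n=\frac1\pi\int_U^\infty\frac{|Z(u)|^2}{u^{2n+2}}\,\d u.
\]
These integrals are evaluated in Propositions \ref{prop:zeros} and \ref{prop:primes} below. When the two results are added, the terms containing $U$ cancel and \eqref{main} remains. \qed

\section{Asymptotic formula for $\mathcal Z_n$: The contribution of the zeros}\label{sec:zeros}

\begin{proposition}\label{prop:zeros}
Assume RH. Then
\[
\mathcal Z_n=\frac{T}{2\pi^2}\cdot\frac1{2nU^{2n}}+\frac T{2\pi^2L^{2n}}\left[\int_1^\infty\frac{F(\alpha)}{\alpha^{2n+2}}\,\d\alpha-\frac1{2n}\right]+O\bigg(\frac{T\sqrt{\log L}}{L^{2n+1/2}}\bigg).
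\]
\end{proposition}

\begin{proof}
Put $G(u)=\frac{TL}{2\pi}F(u/L)$. Since $w(y)=\int_{-\infty}^\infty e^{-2|v|}e^{ivy}\,\d v$, we have
\begin{equation}\label{conv}
G(u)=\sum_{0<\gamma,\gamma'\leq T}e^{iu(\gamma-\gamma')}\,w(\gamma-\gamma')=\int_{-\infty}^\infty e^{-2|u-v|}\,|Z(v)|^2\,\d v.
\end{equation}
The integral shows that $G\geq0$ and $|G'|\leq2G$. The sum and \eqref{classical} show that $G(u)\leq G(0)\ll TL^2$. Moreover, $G(U)\ll TL$ by \eqref{Mont}.

Because $(1+y^2/4)\,w(y)=1$, differentiating the finite sum in \eqref{conv} gives
\[
|Z(u)|^2=G(u)-\tfrac14G''(u).
\]
The second term contributes little to $\mathcal Z_n$. Indeed, with $k(u)=u^{-2n-2}$, two integrations by parts yield
\begin{align*}
\int_U^\infty k(u)G''(u)\,\d u&=-k(U)G'(U)+k'(U)G(U)+\int_U^\infty k''(u)G(u)\,\d u\\
&\ll k(U)G(U)+|k'(U)|\,G(0)\ll\frac T{L^{2n+1}}.
\end{align*}
In the first term we substitute $u=\alpha L$, and obtain
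\begin{equation}\label{zerosF}
\mathcal Z_n=\frac T{2\pi^2L^{2n}}\int_{U/L}^\infty\frac{F(\alpha)}{\alpha^{2n+2}}\,\d\alpha+O\bigg(\frac T{L^{2n+1}}\bigg).
\end{equation}
The proposition follows, since by \eqref{Mont},
\begin{equation}\label{middle}
\int_{U/L}^1\frac{F(\alpha)}{\alpha^{2n+2}}\,\d\alpha=\frac{L^{2n}}{2nU^{2n}}-\frac1{2n}+O\Big(\sqrt{(\log L)/L}\,\Big).
\end{equation}
\end{proof}

\section{Asymptotic formula for $\mathcal P_n$: The contribution of the primes}\label{sec:primes}

\begin{proposition}\label{prop:primes}
We have
\[
\mathcal P_n=\frac T{2\pi^2}\left[C_n-\frac1{2nU^{2n}}\right]+O\bigg(\frac T{L^{2n+1}}\bigg).
\]
\end{proposition}

\begin{proof}
Write $P(t)=\sum_\lambda c_\lambda e^{-i\lambda t}$, where $\lambda$ runs over the numbers $\pm\log m$ with $2\leq m\leq x$. Then $|c_{\pm\log m}|=a_m/(2\pi\sqrt m)$, so $\sum_\lambda|c_\lambda|\ll\sqrt x$. Distinct frequencies $\lambda$ are at least $1/x$ apart. Expanding the square, we get
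\[
\int_1^TP(t)^2\,\d t=T\sum_\lambda|c_\lambda|^2+O(x^2).
\]
Since $x$ is a half-integer, every $\lambda$ is at most $U-\frac1{2x}$. For $u\geq U$ we thus have $\widehat P(u)\ll\sqrt x\big/\big(u-U+\frac1{2x}\big)$, and so $\int_U^\infty|\widehat P(u)|^2\,\d u\ll x^2$. Now \eqref{Planch} gives
\begin{equation}\label{primesum}
\mathcal P_n=\int_1^TP(t)^2\,\d t+O(x^2)=\frac T{2\pi^2}\sum_{2\leq m\leq x}\frac{\Lambda^2(m)}{m(\log m)^{2n+2}}+O(x^2).
\end{equation}
It remains to complete the sum to $C_n$. By \eqref{Mertens} and partial summation,
\[
\sum_{m>x}\frac{\Lambda^2(m)}{m(\log m)^{2n+2}}=\int_U^\infty\frac{\d u}{u^{2n+1}}+O\bigg(\frac1{U^{2n+1}}\bigg)=\frac1{2nU^{2n}}+O\bigg(\frac1{L^{2n+1}}\bigg).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The error term and the case $n=0$}\label{sec:more}

\subsection{Proof of Theorem \ref{thm:sharp}}
Every error above contributes $O(T/L^{2n+1})$, except the one in \eqref{middle}. It therefore suffices to show that
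\begin{equation}\label{Mont2}
F(\alpha)=\alpha+O\big(L^{-1}+T^{\alpha-1}\big)\qquad\text{uniformly for }\tfrac1{10}\leq\alpha\leq1,
\end{equation}
since this error integrates to $O(1/L)$.

The estimate \eqref{Mont2} is implicit in Montgomery's original argument \cite{M}. With $y=T^\alpha$, that argument gives (see \cite[Proposition 1 and Section 4]{G2})
\[
TL\,F(\alpha)=\int_0^T|A(t)+B(t)|^2\,\d t+O(L^3),
\]
where $A(t)=\sum_m\Lambda(m)m^{-1/2-it}\min\{m/y,\,y/m\}$, and
\[
\int_0^T|A(t)|^2\,\d t=T\log y+O(T+y\log y),\qquad B(t)\ll\frac{\sqrt y}{1+t^2}+\frac{\log(t+2)}y.
\]
For $T^{1/10}\leq y\leq T$ we deduce that $\int_0^T|A|^2\,\d t\ll TL$ and $\int_0^T|B|^2\,\d t\ll y+T/L$. The inequality $2|AB|\leq|A|^2/L+L|B|^2$ now gives $TL\,F(\alpha)=T\log y+O(T+yL)$, which is \eqref{Mont2}. \qed

\subsection{Goldston's formula}
For $n=0$, the identity \eqref{Fujii} holds with $\eta_0=\log\zeta$ whenever $t$ is not an ordinate. This function is unbounded on $\Omega$. However, by \cite[Theorem 9.6(B)]{T2},
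\[
\log\zeta(s)=\sum_{|t-\gamma|\leq1}\log(s-\hh-i\gamma)+O(L)\qquad(s\in\Omega,\ \sigma\leq2).
\]
So its singularities on the boundary of $\Omega$ are logarithmic and do not affect Cauchy's theorem, and $\int_{1/2}^2|\eta_0(\sigma+it)|\,\d\sigma\ll L$. The proof of \eqref{low} needs nothing more in the range $\sigma\le 2$. Hence Lemma \ref{lem:rep}, \eqref{split}, \eqref{zerosF} and \eqref{primesum} all hold for $n=0$. By \eqref{Mont2} and \eqref{Mertens},
\[
\int_{U/L}^1\frac{F(\alpha)}{\alpha^2}\,\d\alpha=\log\frac LU+O\Big(\frac1L\Big)=\sum_{x<m\leq T}\frac{\Lambda^2(m)}{m\log^2m}+O\Big(\frac1L\Big).
\]
It follows that, on RH,
\[
\int_0^T|S(t)|^2\,\d t=\frac T{2\pi^2}\Bigg[\sum_{2\leq m\leq T}\frac{\Lambda^2(m)}{m\log^2m}+\int_1^\infty\frac{F(\alpha)}{\alpha^2}\,\d\alpha\Bigg]+O\bigg(\frac T{\log T}\bigg).
\]
Evaluating the sum by Mertens' theorem gives \cite[Theorem 1]{G1}, with the error term $O(T/\log T)$.

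\end{document}
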